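\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\es}{\varnothing}
\newcommand{\du}{\mathbin{\dot\cup}}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Nbb}{\mathbb N}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{\scshape Matroid Intersection for\\ Borel Partitional Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jo\'o asked whether any two direct sums of uniform matroids on a countable set satisfy the Matroid Intersection Conjecture. A counterexample was recently built using the Axiom of Choice. We prove that the answer is positive whenever the two matroids are Borel, and that every countable family of such matroids satisfies Packing/Covering.

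The proof shows, for arbitrary sums of uniform matroids, that the conjecture holds approximately up to every countable ordinal, where the quality of an approximation is measured by a game. For Borel matroids a boundedness theorem turns these approximations into an exact solution.
\end{abstract}

\section{Introduction}

Two matroids $M$ and $N$ on a set $E$ \emph{satisfy Intersection} if they have a common independent set $J_M\du J_N$ such that $\cl_M(J_M)\cup\cl_N(J_N)=E$. For finite matroids this is a form of Edmonds' Intersection Theorem. Nash-Williams conjectured that it holds for all finitary matroids \cite{AZ}. Once infinite circuits had been brought into the theory \cite{axioms}, the conjecture was extended to all matroids.

Bowler and Carmesin \cite{BC:PC} found an equivalent version. A family $(M_k\mid k\in K)$ of matroids on $E$ \emph{satisfies Packing/Covering} if there is a partition $E=P\du Q$ such that the restrictions $M_k|P$ have disjoint spanning sets and the contractions $M_k/P$ have independent sets covering $Q$. They also proved Packing/Covering for certain pairs of matroids that are glued together along a common tree and controlled by Borel sets of ends \cite{BC:trees}. On countable ground sets, Jo\'o proved Nash-Williams' original conjecture \cite{Joo:NW}, and then Packing/Covering for direct sums of finitary and cofinitary matroids \cite{Joo:PC}.

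A natural test case beyond these classes comes from uniform matroids. A matroid is \emph{uniform} if each subset of its ground set is independent or spanning, and it is \emph{partitional} if it is a direct sum of uniform matroids. Jo\'o \cite{Joo:part} showed that $M$ and $N$ satisfy Intersection whenever $N$ is a direct sum of \emph{finitely many} uniform matroids. He asked about infinitely many summands.

\begin{que}[{\cite[Question 1.5]{Joo:part}}]\label{que}
Do any two partitional matroids on a common countable ground set satisfy Intersection?
\end{que}

In September 2026 this was answered in the negative \cite{OAI}, which also refuted the extended conjecture. The counterexample is built from an ultrafilter by a recursion of length continuum. It leaves open whether the failure can be seen in any explicitly described pair of partitional matroids.

We settle this for Borel descriptions. A matroid on a countable set $E$ is \emph{Borel} if its independent sets form a Borel subset of $2^E$.

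\begin{thm}\label{main}
Any two Borel partitional matroids on a common countable ground set satisfy Intersection and Packing/Covering.
\end{thm}

By \cite{OAI}, the word `Borel' cannot be omitted. On the other hand, the theorem applies to many matroids outside the reach of the results above. For example, the sets $X\se\Nbb$ with
\[
\limsup_{n\to\infty}\big(|X\cap\{0,\dots,2n-1\}|-n\big)\le 0
\]
are the independent sets of a uniform matroid with no finite circuit and no finite cocircuit. We shall see that there are such matroids of arbitrarily high Borel complexity.

Our proof also allows arbitrary Borel summands, provided that they are kept apart by uniform ones.

\begin{thm}\label{general}
Let $M$ and $N$ be Borel matroids on a countable set, each given as a direct sum. Suppose that every non-uniform summand of either matroid meets only finitely many summands of the other, and that all of these are uniform. Then $M$ and $N$ satisfy Intersection and Packing/Covering.
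\end{thm}

We give two applications. The first concerns larger families.

\begin{cor}\label{families}
Every countable family of Borel partitional matroids on a countable set satisfies Packing/Covering.
\end{cor}

The second is a version of K\"onig's Theorem in which the constraint at a vertex may be asymptotic, as in the example above. If all the constraints have rank~$1$, it is the theorem of Podewski and Steffens \cite{PS} for countable graphs.

\begin{cor}\label{konig}
Let $G$ be a countable bipartite multigraph. For each vertex $v$, let $M_v$ be a Borel uniform matroid on the set $E_v$ of edges at $v$. Then there are a set $I$ of edges and a set $C$ of vertices such that:
\begin{enumerate}
\item $I\cap E_v$ is independent in $M_v$ for every $v$, and is a base if $v\in C$;
\item every edge outside $I$ has an end in $C$;
\item no edge of $I$ has both ends in $C$.
\end{enumerate}
\end{cor}

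Let us outline the argument. We regard the summands of $M$ and $N$ as the vertices of a network, and we allow some elements to hang loose. The aim is to find a set of loose elements that behaves like a base: it should span the other loose elements through the network, and be cospanned by them. One cannot simply satisfy the vertices one after another, since the example of \cite{OAI} shows that this may be impossible. So we ask for less. A player must satisfy vertices on demand, but only while an opponent counts down from a countable ordinal. A double induction on the ordinals for the network and for its dual shows that bases in this weak sense always exist, with no definability assumption. If the matroids are Borel, a single countable ordinal bounds all unsuccessful attempts, and so some attempt succeeds.

Section~\ref{prelims} collects the facts we need, and Section~\ref{examples} constructs Borel uniform matroids. Networks and the game are introduced in Section~\ref{networks}. The double induction is in Section~\ref{balancing}. Theorem~\ref{general}, and with it Theorem~\ref{main}, is proved in Section~\ref{bounded}, and the corollaries in Section~\ref{apps}.

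\section{Preliminaries}\label{prelims}

We use matroids in the sense of \cite{axioms}. Thus the independent sets satisfy the following axioms.
\begin{itemize}
\item[(I1)] The empty set is independent.
\item[(I2)] Subsets of independent sets are independent.
\item[(I3)] If $I$ is independent but not maximal and $I'$ is a maximal independent set, then $I+e$ is independent for some $e\in I'\sm I$.
\item[(IM)] Every independent subset of a set $X$ extends to a maximal independent subset of $X$.
\end{itemize}
We write $\cl$ and $\cl^*$ for the closure operators of a matroid and its dual. If the ground set is partitioned as $S\du T\du\{e\}$, then exactly one of $e\in\cl(S)$ and $e\in\cl^*(T)$ holds, according as $e$ is a loop or a coloop after contracting $S$ and deleting $T$.

\begin{lem}\label{onematroid}
Let the ground set of a matroid be partitioned as $B\du C\du U$. Then there is a partition $U=X\du Y$ with $Y\se\cl(B\cup X)$ and $X\se\cl^*(C\cup Y)$.
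\end{lem}

\begin{proof}
Extend a maximal independent subset of $B$ to a maximal independent subset $J$ of $B\cup U$, and put $X=J\cap U$ and $Y=U\sm J$. Then $Y\se\cl(J)\se\cl(B\cup X)$. Each $e\in X$ lies outside $\cl(J-e)=\cl((B\cup X)-e)$, and hence in $\cl^*(C\cup Y)$.
\end{proof}

Our definition of uniformity is equivalent to that of Bowler and Geschke \cite{BG}, and it is preserved by duals and minors; see \cite[Section 2]{Joo:part}.

\begin{lem}\label{trichotomy}
Let $Z_0\se Z_1$ be subsets of the ground set of a uniform matroid. Then $Z_0$ is spanning, or $Z_1$ is independent, or there is a base $Z$ with $Z_0\se Z\se Z_1$.
\end{lem}

\begin{proof}
If the first two alternatives fail, then $Z_0$ is independent and $Z_1$ is spanning. Extend $Z_0$ to a maximal independent subset of $Z_1$.
\end{proof}

A \emph{wave} for a pair $(M,N)$ is a set $P$ such that $M|P$ and $N|P$ have disjoint spanning sets. A \emph{cowave} is a wave for $(M^*,N^*)$. We rely on these results of Bowler and Carmesin.

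\begin{lem}[{\cite[Section 4]{BC:PC}}]\label{maxwave}
The union $P$ of all waves for $(M,N)$ is a wave, and $(M/P,N/P)$ has no nonempty wave.
\end{lem}

\begin{lem}[{\cite[Propositions 3.6 and 3.8]{BC:PC}}]\label{equivalent}
The pair $(M,N)$ satisfies Intersection if and only if $(M,N^*)$ satisfies Packing/Covering. A family $(M_k\mid k\in K)$ on $E$ satisfies Packing/Covering if and only if the two matroids $\bigoplus_{k\in K}M_k$ and $\bigoplus_{e\in E}U_{1,K}^*$ on $E\times K$ do.
\end{lem}

Here $U_{1,K}$ is the uniform matroid of rank $1$ on $K$.

From descriptive set theory we need two theorems. The first is Souslin's Theorem that an analytic set with analytic complement is Borel \cite[Theorem 14.11]{Kechris}. For the second, recall that a well-founded relation $\prec$ has a rank function, given by $\rho(x)=\sup\{\rho(y)+1\mid y\prec x\}$.

\begin{thm}[Boundedness Theorem, {\cite[Theorem 31.1]{Kechris}}]\label{KM}
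If $\prec$ is a well-founded analytic relation on a standard Borel space, then there is a countable ordinal $\alpha$ with $\rho(x)<\alpha$ for all $x$.
\end{thm}

\begin{lem}\label{borel}
Let $M$ be a Borel matroid on a countable set $E$. Then $\{S\se E\mid e\in\cl(S)\}$ is Borel for each $e\in E$. The dual and all minors of $M$ are Borel.
\end{lem}

\begin{proof}
Let $e\notin S$. Then $e\in\cl(S)$ if and only if $I+e$ is dependent for some independent $I\se S$. Also, $e\notin\cl(S)$ if and only if $I+e$ is independent for some maximal independent subset $I$ of $S$. Both conditions are analytic, so both are Borel.

A set $I$ is independent in $M^*$ if and only if $\cl(E\sm I)=E$, so $M^*$ is Borel. Restrictions of Borel matroids are clearly Borel, and every minor arises by restricting and dualising.
\end{proof}

\section{What does a Borel uniform matroid look like?}\label{examples}

Uniform matroids of finite rank or finite corank on a countable set are Borel. The earlier examples of infinite rank and corank were built by transfinite recursion, using fragments of Martin's Axiom in \cite{BG} and in ZFC in \cite{OAI}. Here we give explicit ones. Rules defined by upper and lower limits already appear as a local ingredient in \cite[Section 4]{OAI}. Our observation is that one such rule is enough if self-duality is not required. This section is not needed for the proof of Theorem~\ref{general}.

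\begin{dfn}
An \emph{index} on a set $E$ is a function $\varphi\colon 2^E\to\mathbb Z\cup\{\pm\infty\}$ such that:
\begin{enumerate}
\item $\varphi$ is monotone, $\varphi(\es)=-\infty$ and $\varphi(E)=+\infty$;
\item $\varphi(X+e)=\varphi(X)+1$ whenever $e\notin X$;
\item if $I\se X$ with $\varphi(I)=-\infty$ and $\varphi(X)=+\infty$, then $\varphi(J)$ is finite for some $J$ with $I\se J\se X$.
\end{enumerate}
\end{dfn}

\begin{lem}
If $\varphi$ is an index, then the sets $X$ with $\varphi(X)\le0$ are the independent sets of a uniform matroid with no finite circuit and no finite cocircuit.
\end{lem}

\begin{proof}
Suppose that $I\se X$ and $\varphi(I)\le 0\le\varphi(X)$. By (3), some set between $I$ and $X$ has finite index. Adding elements of $X$ to it, or deleting elements outside $I$, one at a time, we reach a set of index $0$ between $I$ and $X$.

By (1) and (2), the maximal independent sets are those of index $0$. So the previous paragraph gives (IM), and it shows that every dependent set includes a maximal independent set. Axioms (I1) and (I2) are clear. In (I3) we have $\varphi(I)<0=\varphi(I')$, so $I'\sm I$ is nonempty, and any of its elements will do. Finally, finite sets have index $-\infty$ and cofinite sets have index $+\infty$.
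\end{proof}

\begin{prop}
Let $F_1,F_2,\ldots$ be finite subsets of $\Nbb$ such that each number lies in all but finitely many of them. Let $k_n$ be integers with $k_n\to\infty$ and $|F_n|-k_n\to\infty$. Then $\varphi(X)=\limsup_n(|X\cap F_n|-k_n)$ is an index.
\end{prop}

\begin{proof}
Conditions (1) and (2) are immediate. For (3), choose $m$ such that $|I\cap F_n|\le k_n$ for all $n\ge m$. Starting from $I$, go through the elements of $X\sm I$ in increasing order, and add each one that can be added without violating any of these inequalities. The resulting set $J$ still satisfies them, because the $F_n$ are finite. So $\varphi(J)\le0$, and hence $X\sm J$ is infinite. Every element of $X\sm J$ lies in some $F_n$ with $|J\cap F_n|=k_n$. Thus there are infinitely many such $n$, and $\varphi(J)=0$.
\end{proof}

These matroids are Borel, and their construction makes no use of the Axiom of Choice.

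\begin{eg}
Let $\varphi$ be an index, and let $g\colon 2^E\to\{0,1\}$ be invariant under finite changes. Then $\varphi+g$ is an index. Only monotonicity needs checking: if $X\se Y$ and $Y\sm X$ is infinite, then $\varphi(X)=-\infty$ or $\varphi(Y)=+\infty$.

Now take $F_n=\{0,\dots,2n-1\}$ and $k_n=n$. For $x\in2^\Nbb$, the set $T_x=\{2i+x(i)\mid i\in\Nbb\}$ has index $0$. Given a Borel set $\Phi\se2^\Nbb$ that is invariant under finite changes, let $g$ vanish on exactly those sets that differ finitely from some $T_x$ with $x\in\Phi$. Then $\varphi+g$ defines a Borel uniform matroid in which $T_x$ is independent if and only if $x\in\Phi$. So the Borel ranks of uniform matroids are unbounded in $\omega_1$.
\end{eg}

\section{Networks of matroids and the wave game}\label{networks}

\begin{dfn}
A \emph{network} $\Ncal$ consists of a countable set $V$ of \emph{vertices} and, for each $v\in V$, a matroid $M_v$ on a countable set $E_v$, such that no element lies in more than two of the sets $E_v$. An element is \emph{loose} if it lies in exactly one of them. Distinct vertices $u$ and $v$ are \emph{neighbours} if $E_u$ meets $E_v$.

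The \emph{dual} $\Ncal^*$ has the matroids $M_v^*$, and $\Ncal-v$ is obtained by omitting the vertex $v$. A vertex is \emph{uniform} if its matroid is. The network is \emph{admissible} if each non-uniform vertex has only finitely many neighbours, all of them uniform.
\end{dfn}

If $\Ncal$ is admissible, then so are $\Ncal^*$ and $\Ncal-v$. We always denote the set of loose elements of $\Ncal$ by $A$, and the closure operator of $M_v$ by $\cl_v$.

\begin{dfn}
Let $X,Y\se A$. Consider families $(S_v\mid v\in F)$, with $F\se V$ and $S_v\se E_v$, such that for all $v\in F$:
\begin{itemize}
\item[(W1)] $S_v\cap E_u\se\cl_u(S_u)\sm S_u$ for every $u\in F-v$;
\item[(W2)] $S_v\cap A\se X$;
\item[(W3)] $Y\cap E_v\se\cl_v(S_v)$.
\end{itemize}
Such a family is an \emph{$(X,Y)$-wave} if $F=V$, and a \emph{partial $(X,Y)$-wave} if its \emph{domain} $F$ is finite.
\end{dfn}

In words, a vertex may use an element that it shares with a neighbour only if that neighbour spans the element without using it. The loose elements in $X$ may be used freely, and those in $Y$ have to be spanned.

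We measure how far a partial wave can be continued by means of the \emph{wave game}. It starts from a partial wave and an ordinal $\alpha$. In each round, Challenger names an ordinal smaller than the current one, together with a finite set of vertices. Builder must then extend the current partial wave to these vertices. The first player who cannot move loses. The positions that Builder wins are described by the following recursion.

\begin{dfn}
A partial $(X,Y)$-wave $p$ is \emph{$\alpha$-good} if, for every $\beta<\alpha$ and every finite $G\se V$, it extends to a $\beta$-good partial $(X,Y)$-wave whose domain includes $G$.

A \emph{test} is a pair $t=(F,\alpha)$, where $F\se V$ is finite and $\alpha$ is a countable ordinal. We write $X\to_tY$ if $\Ncal$ has an $\alpha$-good partial $(X,Y)$-wave with domain $F$, and $X\to_t^*Y$ if $\Ncal^*$ has one. We put $t-v=(F-v,\alpha)$.
\end{dfn}

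Every partial wave is $0$-good, and every restriction of an $\alpha$-good partial wave is $\alpha$-good. So in the definition we may require that the extension adds only vertices of $G$ to the domain.

\begin{lem}\label{basic}
Let $t$ be a test.
\begin{enumerate}
\item If $X\to_tY$, $X\se X'\se A$ and $Y'\se Y$, then $X'\to_tY'$.
\item We always have $X\to_t\es$ and $X\to_{(\es,0)}Y$.
\item $X\to_{(\es,\alpha)}Y$ holds if and only if $X\to_{(G,\beta)}Y$ for all finite $G\se V$ and all $\beta<\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $\alpha$, an $\alpha$-good partial $(X,Y)$-wave is also $\alpha$-good as a partial $(X',Y')$-wave, and any finite family of empty sets is an $\alpha$-good partial $(X,\es)$-wave. The rest restates the definition.
\end{proof}

We shall use (1) without comment. The next lemma says that $\to_t$ is transitive, like a closure operator. It rests on the usual way of joining two waves \cite{AZ,BC:PC}. What matters for us is that the joining can be done vertex by vertex, so that it does not lower the ordinal.

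\begin{lem}\label{compose}
If $X\to_tY$ and $X\cup Y\to_tZ$, then $X\to_tY\cup Z$.
\end{lem}

\begin{proof}
Let $p=(S_v\mid v\in F)$ be a partial $(X,Y)$-wave and $q=(T_v\mid v\in F)$ a partial $(X\cup Y,Z)$-wave. Define $p\circ q=(R_v\mid v\in F)$ by
\[
R_v=S_v\cup(T_v\sm\cl_v(S_v)).
\]
We claim that $p\circ q$ is a partial $(X,Y\cup Z)$-wave.

Since $\cl_v(R_v)$ includes $S_v\cup T_v$, condition (W3) holds. A loose element of $T_v\sm\cl_v(S_v)$ lies in $X\cup Y$, but not in $Y$ by (W3) for $p$. This gives (W2). For (W1), let $e\in R_v\cap E_u$ with $u\in F-v$. If $e\in S_v$, then $e\in\cl_u(S_u)\sm S_u$, and so $e\in\cl_u(R_u)\sm R_u$. Otherwise $e\in T_v\sm\cl_v(S_v)$. Then $e\in\cl_u(T_u)\sm T_u$. Moreover $e\notin S_u$, as otherwise (W1) for $p$ would put $e$ in $\cl_v(S_v)$. So again $e\in\cl_u(R_u)\sm R_u$.

It remains to show that $p\circ q$ is $\alpha$-good if $p$ and $q$ are. We use induction on $\alpha$. Given $\beta<\alpha$ and a finite set $G$, take $\beta$-good extensions $p'$ and $q'$ with domain $F\cup G$. Then $p'\circ q'$ is $\beta$-good and extends $p\circ q$.
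\end{proof}

Next we explain how to put back a deleted vertex $v$. Let $D=E_v\sm A$. The set of loose elements of $\Ncal-v$ is $(A\sm E_v)\cup D$.

\begin{lem}\label{glue}
Suppose that $X\to_{t-v}Y$ in $\Ncal-v$. Let $S\se E_v$ satisfy $S\cap D\se Y$ and $X\cap D\se\cl_v(S)\sm S$. Then in $\Ncal$ we have
\[
(X\sm D)\cup(S\cap A)\ \to_t\ (Y\sm D)\cup(\cl_v(S)\cap A).
\]
\end{lem}

\begin{proof}
Let $p=(S_u\mid u\in F)$ be a partial $(X,Y)$-wave of $\Ncal-v$, and extend it to a family $p^+$ by setting $S_v=S$. Then $p^+$ satisfies (W2) and (W3) for the two displayed sets. We check (W1) between $v$ and a vertex $u\in F$. If $e\in S_u\cap E_v$, then $e\in X\cap D\se\cl_v(S)\sm S$. In particular, $S_u$ and $S$ are disjoint. If $e\in S\cap E_u$, then $e\in Y$, and so $e\in\cl_u(S_u)\sm S_u$.

Thus $p^+$ is a partial wave of $\Ncal$. If $q$ extends $p$ then $q^+$ extends $p^+$, so by induction on $\alpha$ the family $p^+$ is $\alpha$-good whenever $p$ is. Restricting $p^+$ if necessary, we obtain the lemma.
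\end{proof}

\section{Balancing a network}\label{balancing}

We now prove an analogue of Lemma~\ref{onematroid} for networks. Nothing in this section assumes that the matroids are Borel.

\begin{dfn}
Let $s$ and $t$ be tests. The network $\Ncal$ is \emph{$(s,t)$-balanced} if, for every partition $A=B\du C\du U$, there is a partition $U=X\du Y$ with
\[
B\cup X\to_sY\qquad\text{and}\qquad C\cup Y\to_t^*X.
\]
We then say that $(X,Y)$ \emph{splits $U$ given $(B,C)$}.
\end{dfn}

The definition is self-dual: $\Ncal$ is $(s,t)$-balanced if and only if $\Ncal^*$ is $(t,s)$-balanced.

\begin{thm}\label{balanced}
Every admissible network is $(s,t)$-balanced for all tests $s$ and $t$.
\end{thm}

Two lemmas drive the proof. The first adds a vertex, and the second raises the ordinals.

\begin{lem}\label{vertex}
Let $v$ be a vertex that is uniform or has no neighbours. If $\Ncal-v$ is $(s-v,t-v)$-balanced, then $\Ncal$ is $(s,t)$-balanced.
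\end{lem}

\begin{lem}\label{limit}
Let $s=(\es,\alpha)$ and $t=(\es,\beta)$ be tests with $\alpha,\beta>0$. Suppose that $\Ncal$ is $(s',t)$-balanced for every test $s'$ whose ordinal is less than $\alpha$, and $(s,t')$-balanced for every test $t'$ whose ordinal is less than $\beta$. Then $\Ncal$ is $(s,t)$-balanced.
\end{lem}

We first deduce the theorem, and then return to the lemmas.

\begin{proof}[Proof of Theorem~\ref{balanced}]
Let $s=(F,\alpha)$ and $t=(G,\beta)$. We apply induction on $(\alpha,\beta)$ in the lexicographic order, for all admissible networks and all $F$ and $G$ at once.

Suppose first that $F=G=\es$. If $\alpha=0$, then $(\es,U)$ splits $U$ by Lemma~\ref{basic}(2). If $\beta=0$, then $(U,\es)$ does. If both ordinals are positive, we apply Lemma~\ref{limit}, whose assumptions hold by the induction hypothesis.

For general $F$ and $G$, let $H$ consist of $F\cup G$ and all neighbours of the non-uniform vertices in $F\cup G$. By admissibility, $H$ is finite and the added vertices are uniform. List $H$ as $v_1,\dots,v_m$ with the uniform vertices first, and put $\Ncal_i=\Ncal-v_1-\dots-v_i$. Each $v_i$ is uniform or has no neighbours in $\Ncal_{i-1}$. The network $\Ncal_m$ is admissible, so it is $((\es,\alpha),(\es,\beta))$-balanced by the case just treated. Now we use Lemma~\ref{vertex} to put back $v_m,\dots,v_1$ in turn.
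\end{proof}

\begin{proof}[Proof of Lemma~\ref{vertex}]
Let $A=B\du C\du U$ and $D=E_v\sm A$. Write $B_v=B\cap E_v$ and $B'=B\sm E_v$, and similarly for $C$ and $U$. The loose elements of $\Ncal-v$ are partitioned as $B'\du C'\du U'\du D$. Arrows without subscripts refer to $\Ncal-v$, with the test $s-v$ for $\to$ and the test $t-v$ for $\to^*$.

If $v$ has no neighbours, then $D=\es$. Let $(X',Y')$ split $U'$ given $(B',C')$, and let $U_v=X_v\du Y_v$ be obtained by applying Lemma~\ref{onematroid} to $M_v$. Apply Lemma~\ref{glue} to $\Ncal$ with $S=B_v\cup X_v$, and to $\Ncal^*$ with $S=C_v\cup Y_v$. This shows that $(X'\cup X_v,Y'\cup Y_v)$ splits $U$.

So let $v$ be uniform. We divide $D$ into three parts. First let $(L,D\sm L)$ split $D$ given $(B'\cup U',C')$. Then let $(J,K)$ split $D\sm L$ given $(B'\cup L,C'\cup U')$. Thus $D=J\du K\du L$, and we claim that
\begin{align}
B'\cup U'\cup L&\to J\cup K, & C'\cup U'\cup K&\to^*J\cup L,\label{a}\\
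B'\cup J\cup L&\to K, & C'\cup J\cup K&\to^*L.\label{b}
\end{align}
The first split gives the left half of \eqref{a} and the right half of \eqref{b}. The second gives the left half of \eqref{b}, and also $C'\cup U'\cup K\to^*J$. By Lemma~\ref{compose}, this last statement and the right half of \eqref{b} give the right half of \eqref{a}.

Passing to the dual while exchanging $B$ with $C$ and $K$ with $L$ preserves \eqref{a} and \eqref{b}. We apply Lemma~\ref{trichotomy} in $M_v$ to
\[
Z_0=B_v\cup K\qquad\text{and}\qquad Z_1=Z_0\cup J\cup U_v=E_v\sm(C_v\cup L).
\]

\emph{Case 1: some base $Z$ of $M_v$ satisfies $Z_0\se Z\se Z_1$.}
Then $Z^*=E_v\sm Z$ is a base of $M_v^*$. Put $W=Z\cap D$ and $W^*=Z^*\cap D$, so that $K\se W\se J\cup K$ and $L\se W^*\se J\cup L$. Let $(X',Y')$ split $U'$ given $(B'\cup W^*,C'\cup W)$. We have $B'\cup W^*\cup X'\to Y'$, and $B'\cup W^*\cup U'\to W$ by \eqref{a}. So Lemma~\ref{compose} gives
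\[
B'\cup W^*\cup X'\to Y'\cup W.
\]
As $Z$ is spanning, we may apply Lemma~\ref{glue} with $S=Z$. Putting $X=X'\cup(Z\cap U)$ and $Y=Y'\cup(Z^*\cap U)$, we obtain $B\cup X\to_sY$ in $\Ncal$. The dual argument, with $S=Z^*$, gives $C\cup Y\to_t^*X$.

\emph{Case 2: $Z_0$ is spanning in $M_v$.}
Let $(X',Y')$ split $U'$ given $(B'\cup D,C')$. Then $B'\cup D\cup X'\to Y'$. Together with the left half of \eqref{b} and Lemma~\ref{compose}, this gives
\[
B'\cup J\cup L\cup X'\to K\cup Y'.
\]
By Lemma~\ref{glue} with $S=Z_0$, we get $B\cup X'\to_sY'\cup U_v$ in $\Ncal$. We also have $C'\cup Y'\to^*X'$. Since $C'\cup Y'$ avoids $D$, Lemma~\ref{glue} applies to $\Ncal^*$ with $S=\es$ and yields $C'\cup Y'\to_t^*X'$. Hence $(X',Y'\cup U_v)$ splits $U$ given $(B,C)$.

\emph{Case 3: $Z_1$ is independent in $M_v$.}
Then $C_v\cup L$ is spanning in $M_v^*$, so this is the dual of Case 2.
\end{proof}

For the second lemma we grow two disjoint sets alternately, meeting one requirement permanently at each step. A recursion of this shape is used to verify (IM) for countable matroids in \cite[Section 4]{BC:det}. The countability of the ordinals enters here.

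\begin{proof}[Proof of Lemma~\ref{limit}]
Let $s_1,s_2,\ldots$ list the tests whose ordinal is less than $\alpha$, and let $t_1,t_2,\ldots$ list those whose ordinal is less than $\beta$, with repetitions if necessary. Let $A=B\du C\du U$.

We construct partitions $U=X_n\du Y_n\du U_n$, in which the sets $X_n$ and the sets $Y_n$ increase with $n$, such that
\begin{equation}\label{invariant}
B\cup X_n\cup U_n\to_sY_n\qquad\text{and}\qquad C\cup Y_n\cup U_n\to_t^*X_n
\end{equation}
for all $n\ge 0$, and such that for all $k\ge1$
\begin{equation}\label{progress}
B\cup X_{2k-1}\to_{s_k}U\sm X_{2k-1}\qquad\text{and}\qquad C\cup Y_{2k}\to_{t_k}^*U\sm Y_{2k}.
\end{equation}
We start with $X_0=Y_0=\es$, for which \eqref{invariant} holds by Lemma~\ref{basic}(2).

Let $n=2k-1$. As $\Ncal$ is $(s_k,t)$-balanced, we can split $U_{n-1}$ given $(B\cup X_{n-1},C\cup Y_{n-1})$ with respect to these tests, say as $(R,U_n)$. Put $X_n=X_{n-1}\cup R$ and $Y_n=Y_{n-1}$. Then
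\begin{equation}\label{step}
B\cup X_n\to_{s_k}U_n\qquad\text{and}\qquad C\cup Y_n\cup U_n\to_t^*R.
\end{equation}
The left half of \eqref{invariant} is the same statement for $n$ as for $n-1$. The right half for $n$ follows by Lemma~\ref{compose} from the right half of \eqref{step} and the right half for $n-1$. By Lemma~\ref{basic}(3), the left half of \eqref{invariant} also holds with $s_k$ in place of $s$. Combining this with the left half of \eqref{step} by Lemma~\ref{compose}, we get $B\cup X_n\to_{s_k}U_n\cup Y_n$. This is the left half of \eqref{progress}.

For $n=2k$ we carry out the dual step, using that $\Ncal$ is $(s,t_k)$-balanced. It enlarges $Y_{n-1}$, preserves \eqref{invariant}, and gives the right half of \eqref{progress}.

Finally, let $X=\bigcup_nX_n$ and $Y=U\sm X$. Then $X_n\se X$ and $Y_n\se Y$ for every $n$. So \eqref{progress} gives $B\cup X\to_{s_k}Y$ and $C\cup Y\to_{t_k}^*X$ for every $k$. By Lemma~\ref{basic}(3), we conclude that $B\cup X\to_sY$ and $C\cup Y\to_t^*X$.
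\end{proof}

\section{From countable ordinals to waves}\label{bounded}

For Borel matroids, the tests can be removed from Theorem~\ref{balanced}.

\begin{thm}\label{exact}
Let $\Ncal$ be an admissible network of Borel matroids. Then there is a partition $A=X\du Y$ such that $\Ncal$ has an $(X,Y)$-wave and $\Ncal^*$ has a $(Y,X)$-wave.
\end{thm}

\begin{proof}
If $V$ is finite, apply Theorem~\ref{balanced} with $s=t=(V,0)$ and $B=C=\es$. Otherwise enumerate $V$, and let $F_n$ consist of the first $n$ vertices, for $n\ge0$. Let $\Omega_n$ be the set of triples $(X,p,q)$ in which $X\se A$, the family $p$ is a partial $(X,A\sm X)$-wave of $\Ncal$, the family $q$ is a partial $(A\sm X,X)$-wave of $\Ncal^*$, and both have domain $F_n$. By Lemma~\ref{borel}, $\Omega_n$ is a Borel subset of $2^A\times\prod_{v\in F_n}(2^{E_v})^2$. So the disjoint union $\Omega$ of the $\Omega_n$ is a standard Borel space.

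For $(X,p,q)\in\Omega_n$ and $(X',p',q')\in\Omega_{n+1}$, write $(X',p',q')\prec(X,p,q)$ if $X'=X$ and the families $p'$ and $q'$ extend $p$ and $q$. This relation is Borel. Each of (W1)--(W3) involves at most two vertices at a time. So if $\prec$ has an infinite descending sequence, the unions of the families along it are the two waves we want.

Suppose then that $\prec$ is well-founded, with rank function $\rho$. By Theorem~\ref{KM}, there is a countable ordinal $\alpha$ exceeding all values of $\rho$.

If $(X,p,q)\in\Omega_n$ and both $p$ and $q$ are $\beta$-good, then $\rho(X,p,q)\ge\beta$. This follows by induction on $\beta$: for each $\gamma<\beta$, both families have $\gamma$-good extensions with domain $F_{n+1}$, and so $\rho(X,p,q)>\gamma$.

Now apply Theorem~\ref{balanced} with $s=t=(\es,\alpha)$ and $B=C=\es$. We obtain a set $X$ for which the empty family is $\alpha$-good, both as a partial $(X,A\sm X)$-wave of $\Ncal$ and as a partial $(A\sm X,X)$-wave of $\Ncal^*$. The corresponding element of $\Omega_0$ has rank at least $\alpha$, a contradiction.
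\end{proof}

\begin{lem}\label{dichotomy}
Under the assumptions of Theorem~\ref{general}, every element $e$ lies in a wave or in a cowave for $(M,N)$.
\end{lem}

\begin{proof}
The nonempty summands of $M$ and of $N$ form an admissible network $\Ncal$ of Borel matroids without loose elements. The two summands containing $e$ are neighbours, so one of them is uniform. Call it $v$; by symmetry we may assume that it is a summand of $N$.

The set of loose elements of $\Ncal-v$ is $E_v$. Let $E_v=X\du Y$ be given by Theorem~\ref{exact} for $\Ncal-v$. As $M_v$ is uniform, $Y$ is spanning or independent in $M_v$. In the second case $X$ is spanning in $M_v^*$. By duality it is therefore enough to find a wave containing $e$ when $Y$ is spanning.

Take an $(X,Y)$-wave $(S_u\mid u\ne v)$ of $\Ncal-v$, and put $S_v=Y$. For $u\neq v$ we have
\[
S_u\cap E_v\se X=\cl_v(S_v)\sm S_v\qquad\text{and}\qquad S_v\cap E_u\se\cl_u(S_u)\sm S_u,
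\]
by (W2) and (W3). So (W1) holds throughout $\Ncal$. Let $S^M$ and $S^N$ be the unions of the sets $S_u$ over the summands of $M$ and of $N$, respectively. By (W1), these sets are disjoint, $S^M\se\cl_N(S^N)$ and $S^N\se\cl_M(S^M)$. Also $e\in\cl_N(S^N)$. If $e\notin S^N$, we add $e$ to $S^M$, which preserves these properties. Now $S^M\cup S^N$ is a wave containing $e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
The assumptions are preserved when $N$ is replaced by $N^*$. So by Lemma~\ref{equivalent} it suffices to prove Packing/Covering.

Let $P$ be the union of all waves for $(M,N)$, and let $Q$ be its complement. By Lemma~\ref{maxwave}, $P$ is a wave and $(M/P,N/P)$ has no nonempty wave. The matroids $M/P$ and $N/P$ are Borel, and they are the direct sums of the corresponding contractions of the summands. Since minors of uniform matroids are uniform, this pair again satisfies the assumptions of the theorem.

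By Lemma~\ref{dichotomy}, every element of $Q$ lies in a cowave for $(M/P,N/P)$. Applying Lemma~\ref{maxwave} to the dual pair, we see that $Q$ itself is a cowave. That is, $(M/P)^*$ and $(N/P)^*$ have disjoint spanning sets. Their complements in $Q$ are independent in $M/P$ and $N/P$, and they cover $Q$.
\end{proof}

\begin{rem}
For a finite network, the proof of Theorem~\ref{exact} uses neither Lemma~\ref{limit} nor the Borel assumption. That case corresponds to Jo\'o's theorem \cite{Joo:part}, which is also proved by induction on the number of uniform summands.

We do not know whether Intersection holds for \emph{all} pairs of Borel matroids on a countable set. The restriction on the summands comes from Lemma~\ref{vertex}, which needs the trichotomy of Lemma~\ref{trichotomy}.
\end{rem}

\section{Applications}\label{apps}

A direct sum of countably many Borel matroids is Borel, since a set is independent in it precisely when it is independent in every summand. Both corollaries use this fact.

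\begin{proof}[Proof of Corollary~\ref{families}]
Let $(M_k\mid k\in K)$ be the family and $E$ its ground set. The matroids $\bigoplus_{k\in K}M_k$ and $\bigoplus_{e\in E}U_{1,K}^*$ on the countable set $E\times K$ are Borel and partitional. They satisfy Packing/Covering by Theorem~\ref{main}, and hence so does the family by Lemma~\ref{equivalent}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{konig}]
Let $V_M$ and $V_N$ be the two sides of $G$, and let $M$ and $N$ be the direct sums of the matroids $M_v$ over these sides. By Theorem~\ref{main}, there is a common independent set $I=J_M\du J_N$ with $\cl_M(J_M)\cup\cl_N(J_N)=E(G)$. Let $C$ consist of the vertices $v\in V_M$ for which $J_M\cap E_v$ spans $M_v$, together with the vertices $v\in V_N$ for which $J_N\cap E_v$ spans $M_v$.

If $v\in C\cap V_M$, then the independent set $I\cap E_v$ includes the spanning set $J_M\cap E_v$. So these sets are equal, and they form a base. The same holds for $v\in C\cap V_N$ with $J_N$ in place of $J_M$. This proves (1). It also proves (3), because $J_M$ and $J_N$ are disjoint.

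For (2), let $e$ be an edge outside $I$. By symmetry, assume that $e\in\cl_M(J_M)$, and let $v$ be the end of $e$ in $V_M$. The set $(J_M\cap E_v)+e$ is dependent in the uniform matroid $M_v$, and hence spanning. It has the same closure as $J_M\cap E_v$, so $v\in C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ}
R.~Aharoni and R.~Ziv.
The intersection of two infinite matroids.
\emph{J. London Math. Soc.} 58 (1998), 513--525.

\bibitem{BC:det}
N.~Bowler and J.~Carmesin.
Infinite matroids and determinacy of games.
arXiv:1301.5980.

\bibitem{BC:PC}
N.~Bowler and J.~Carmesin.
Matroid intersection, base packing and base covering for infinite matroids.
\emph{Combinatorica} 35 (2015), 153--180.

\bibitem{BC:trees}
N.~Bowler and J.~Carmesin.
On the intersection conjecture for infinite trees of matroids.
arXiv:1404.6067.

\bibitem{BG}
N.~Bowler and S.~Geschke.
Self-dual uniform matroids on infinite sets.
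\emph{Proc. Amer. Math. Soc.} 144 (2016), 459--471.

\bibitem{axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan.
Axioms for infinite matroids.
\emph{Adv. Math.} 239 (2013), 18--46.

\bibitem{Joo:part}
A.~Jo\'o.
Intersection of a partitional and a general infinite matroid.
arXiv:2009.07205.

\bibitem{Joo:NW}
A.~Jo\'o.
Proof of Nash-Williams' Intersection Conjecture for countable matroids.
\emph{Adv. Math.} 380 (2021), 107608.

\bibitem{Joo:PC}
A.~Jo\'o.
On the Packing/Covering Conjecture of infinite matroids.
arXiv:2103.14881.

\bibitem{Kechris}
A.~S.~Kechris.
\emph{Classical Descriptive Set Theory}.
Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{OAI}
OpenAI.
A counterexample to the infinite matroid packing/covering conjecture.
Preprint, 24 September 2026, \url{https://github.com/openai/math}.

\bibitem{PS}
K.-P.~Podewski and K.~Steffens.
Injective choice functions for countable families.
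\emph{J. Combin. Theory Ser. B} 21 (1976), 40--46.

\end{thebibliography}

\end{document}
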